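\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Opt}{\mbox{\sc Opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\mypara}[1]{\vspace{10pt}\noindent\textbf{\sffamily #1}}
\newcommand{\smallpara}[1]{\vspace{6pt}\noindent\emph{#1}}

\begin{document}

\title{Range-Clustering Queries in Polylogarithmic Time, for Any Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Range-Clustering Queries for Any Number of Clusters}
\institute{}
\maketitle

\begin{abstract}
A range-clustering query on a point set $S$ specifies a rectangle $Q$ and an integer $k$, and asks for a good $k$-clustering of $S\cap Q$. Known data structures extract at least $k$ points from $Q$ and then cluster them, so they need $\Omega(k)$ time even to estimate the cost. We show that in the plane the dependence on $k$ can be removed altogether. For $n$ points on a $\Delta\times\Delta$ grid and fixed $\eps>0$, we prove the following.
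\begin{itemize}
\item A $(1+\eps)$-approximate $k$-median or $k$-means query can be answered in $\mathrm{polylog}\,\Delta$ total time, for every $k$ and without extra centers. The answer gives the cost, random access to the centers, and the center of any given point. The structure is deterministic, has size $n\,\mathrm{polylog}\,\Delta$, and supports updates in $\mathrm{polylog}\,\Delta$ worst-case time.
\item The same bounds hold for $(2+\eps)$-approximate $k$-center queries.
\item Such bounds would give a near-linear-size set-intersection structure with polylogarithmic query time if they held for any constant factor in $\Reals^3$, or for exact rectilinear $4$-center queries in the plane.
\end{itemize}
\end{abstract}

\section{Introduction}

A range-counting structure tells us how many points lie in a query range, in time that does not depend on that number. One would like the same for harder questions about the points in the range: the answer should be assembled from precomputed information, without a pass over the points or even over the parts of the answer. We achieve this for the three standard clustering objectives in the plane.

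For finite sets $P,C\subset\Reals^2$, let $\cost(P,C):=\sum_{p\in P}d(p,C)^z$, where $d$ is the Euclidean distance. Let $\Opt_k(P)$ be the minimum cost over all sets $C$ of at most $k$ \emph{centers}. This is the \emph{$k$-median} problem for $z=1$ and the \emph{$k$-means} problem for $z=2$. The \emph{$k$-center} problem minimizes $\max_{p\in P} d(p,C)$ instead; its $L_\infty$-version is called rectilinear. A \emph{range-clustering query} on a set $S$ of $n$ points asks to solve such a problem on $S\cap Q$, for an axis-aligned rectangle $Q$. The number $k$ is part of the query and can be as large as $|S\cap Q|$.

\mypara{Background.}
Abrahamsen, de Berg, Buchin, Mehr and Mehrabi~\cite{abbmm} initiated the systematic study of these queries, following work on range coresets~\cite{ns} and on the length of the minimum spanning tree in a range~\cite{amp}. They answer approximate $k$-center queries in $\Reals^d$ by extracting $O(k/\eps^d)$ points and running a single-shot algorithm on them. They also answer planar rectilinear $2$- and $3$-center queries exactly in polylogarithmic time. They leave four questions: better bounds, exact queries for $k>3$, updates, and objectives such as $k$-means.

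Oh and Ahn~\cite{oa} improved the $k$-center bound and settled the last question. Their $k$-median and $k$-means queries take $O(k^5\log^9n+(k/\eps)\log^dn)$ time plus a single-shot computation on $O(k\eps^{-d}\log n)$ points. They also note that, for fixed $\eps$, a range tree yields a coreset in $O(k\log^d n)$ time. Near-linear approximation schemes~\cite{cfs,ckss} then bring the query time close to linear in $k$. This is the limit of the approach, since a coreset needs at least $k$ points. The same barrier arises in dynamic clustering. There Bhattacharya \emph{et al.}~\cite{bcfjjl} overcame it, in any dimension, with ratio $\mathrm{poly}(1/\eps)$ and update time about $k^\eps$, but only for the whole point set. We know of no range-clustering structure whose query time is sublinear in $k$.

\mypara{Contributions.}
Let $S\subseteq\{0,\dots,\Delta-1\}^2$, where $\Delta$ is a power of two. We write $\Ot(t)$ for $f(\eps)\cdot t\log^{c}\Delta$, where $c$ is an absolute constant. We work on a real RAM with the usual operations on $O(\log\Delta)$-bit integers.

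Our main result, Theorem~\ref{thm:main}, is a dynamic structure of size $\Ot(n)$ that answers $(1+\eps)$-approximate $k$-median and $k$-means queries in $\Ot(1)$ time. This bound covers the entire computation; no single-shot algorithm has to be run afterwards. Theorem~\ref{thm:center} does the same for $k$-center with factor $2+\eps$. In the rectilinear case a factor below $2$ is impossible unless $\mathrm{P}=\mathrm{NP}$~\cite{fg}. Unlike~\cite{abbmm,oa}, we need integer coordinates and we fix $\eps$ in advance. Our $f(\eps)$ is doubly exponential in $\mathrm{poly}(1/\eps)$.

The proof has two parts. In Section~\ref{sec:tiles} we cut the clustering problem into \emph{tiles}. A tile is a constant-size problem that is determined by approximate information about its surroundings. Tiles interact only through the total number of centers. A query rectangle can cut $\Omega(n)$ tiles, so we cannot visit them. In Section~\ref{sec:ds} we show that, as $Q$ varies, a tile away from the corners of $Q$ has only polylogarithmically many relevant states (once two lines through $Q$ are fixed). All states can therefore be solved in advance, and combined in a range-searching structure.

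Several ingredients are borrowed. Our scales are a discrete form of the radii of Mettu and Plaxton~\cite{mp,bcis}, and the tiles use the shifting technique~\cite{hm}. Czumaj \emph{et al.}~\cite{clms} split planar facility location into small independent instances. Their objective tolerates a small fraction of extra centers, whereas in ours a single center can change the cost by an unbounded factor. Removing centers to make room for badly cut ones is an idea from~\cite{cfs}.

In Section~\ref{sec:lower} we show that the restrictions to the plane and to approximate answers are both needed, unless set-intersection queries are far easier than is believed. In particular, we give a conditional negative answer to the question of~\cite{abbmm} about exact queries, already for $k=4$.

\section{Cutting a Clustering Problem into Tiles}\label{sec:tiles}

In this section $P$ is a fixed non-empty set of grid points, called \emph{clients}. Later $P$ will be $S\cap Q$. We assume that $\eps$ is a power of $1/2$ below a suitable absolute constant, and we prove ratios $1+O(\eps)$; rescaling $\eps$ gives the stated results. Constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ may depend on $\eps$. We set
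\[
\eta:=\eps^3,\qquad G:=\eps^{-8},\qquad H:=\eps^{-20}.
\]
We write $|xy|$ for $d(x,y)$, and often use that $(u+v)^z\le 2u^z+2v^z$.

A \emph{cell} is a square $[i\sigma,(i+1)\sigma)\times[j\sigma,(j+1)\sigma)$, where $i,j\in\mathbb Z$ and $\sigma$ is a power of two, possibly smaller than $1$. The side of a cell $c$ is $\sigma(c)$, and its \emph{ancestors} are the cells that contain it. We write $c[t]$ for the block of $(2t+1)\times(2t+1)$ cells of that side centered at $c$.

\begin{definition}
A \emph{summary} of a finite set $T$ is a weighted point set $\widetilde T$ with $\cost(T,y)\le\cost(\widetilde T,y)\le(1+\eta)\cost(T,y)$ for every single center $y\in\Reals^2$.
\end{definition}

Suppose that for every cell $c$ we have a summary $\Pt(c)$ of $P\cap c$ with $\Ot(1)$ points. Let $w(c)$ be its total weight. Letting $y\to\infty$ shows that $|P\cap c|\le w(c)\le(1+\eta)|P\cap c|$. Our construction will access $P$ only through these summaries.

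\subsection{Heavy Cells and Anchors}

Fix a power of two $\lambda$, which one can think of as the price of a center. A cell $c$ of side $\sigma$ is \emph{heavy} if $w(c)\sigma^z\ge\lambda$, and \emph{light} otherwise. A heavy cell contains at least $\lambda/(2\sigma^z)$ clients and a light cell fewer than $\lambda/\sigma^z$. Hence ancestors of heavy cells are heavy.

The \emph{scale} $s(x)$ of a point $x\in\Reals^2$ is the smallest side of a heavy cell $c$ with $x\in c[1]$. Let $c(x)$ be the cell of side $s(x)$ that contains $x$. Every client $p$ satisfies
\begin{equation}\label{eq:range}
(\lambda/(2|P|))^{1/z}\le s(p)\le 2\lambda^{1/z}.
\end{equation}

\begin{lemma}\label{lem:scale}
For all $x,y\in\Reals^2$ we have (i) $s(x)\le2s(y)+2|xy|$, and (ii) at most $36\lambda/s(x)^z$ clients are at distance less than $s(x)/2$ from $x$.
\end{lemma}
\begin{proof}
Some heavy cell of side $s(y)$ is within $L_\infty$-distance $t:=s(y)+|xy|$ of $x$. Its ancestor $c$ with side in $(t,2t]$ is heavy and has $x\in c[1]$, which gives (i). The clients in (ii) lie in the nine cells of side $s(x)/2$ around $x$, and these are light. \qed
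\end{proof}

A heavy cell $a$ is \emph{eligible} if $a[16]$ contains no heavy cell of side $\sigma(a)/2$. Color the cells of each side by their indices modulo $17$, and process the colors in a fixed order. An eligible cell $a$ becomes an \emph{anchor} unless $a[16]$ already contains an anchor of the same side. There are $O(1)$ colors, so this decision depends only on the weights of cells of side $\sigma(a)$ or $\sigma(a)/2$ within distance $O(\sigma(a))$. Let $A_\lambda$ be the set of anchors. We call $a[2]$ the \emph{core} and $a[8]$ the \emph{moat} of an anchor $a$.

\begin{lemma}\label{lem:anchor}
(i) The moats are pairwise disjoint.
(ii) For every $x$, the block $c(x)[33]$ contains an anchor of side at most $s(x)$.
(iii) If $x$ is in the core of an anchor of side $\sigma$, then $s(x)\in\{\sigma,2\sigma\}$. The core contains at most $400\lambda/\sigma^z$ clients.
\end{lemma}
\begin{proof}
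(i) Let $a\ne b$ be anchors with $\sigma(b)\le\sigma(a)$, and let $b'$ be the ancestor of $b$ of side $\sigma(a)$. Then $b'\not\subseteq a[16]$. This follows from the selection rule if $b'=b$, and from the eligibility of $a$ otherwise. So $a[8]$ is disjoint from $b'[8]\supseteq b[8]$.

(ii) Start from a heavy cell $c_0\subseteq c(x)[1]$ of side $s(x)$. While $c_i$ is not eligible, pick a heavy cell $c_{i+1}\subseteq c_i[16]$ of half its side. Then $c_{i+1}[32]\subseteq c_i[32]$. Heavy cells cannot be arbitrarily small, so we reach an eligible cell $c_j$. Now $c_j[16]\subseteq c_0[32]$ contains an anchor of side $\sigma(c_j)$.

(iii) Let $a$ be the anchor and $a'$ its ancestor of side $2\sigma$. Then $a[2]\subseteq a'[1]$, so $s(x)\le2\sigma$. All cells of side $\sigma/2$ in $a[16]$ are light. Hence $s(x)\ge\sigma$, and the core is a union of $100$ light cells. \qed
\end{proof}

For each anchor $a$ we compute a point $\mu(a)$ in the closure of its core with
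\begin{equation}\label{eq:mu}
\cost(P\cap a[2],\mu(a))\le(1+O(\eta))\,\Opt_1(P\cap a[2]).
\end{equation}
To do so, take the union of the summaries of the $25$ cells of the core. Let $q$ be the best center among its points, and let $r^z$ be the resulting cost per unit of weight. Then $q$ is a $4$-approximation and an optimal center is within $O(r)$ of $q$. So it suffices to try a grid of spacing $\eta r$ around $q$ and to project the best point onto the core. This takes $\Ot(1)$ time.

Next we compare the anchors with an arbitrary non-empty set $Z$ of centers. An anchor $a$ is \emph{unserved} if $a[1]$ contains no center of $Z$. It is \emph{simple} if its moat contains exactly one center, and this center lies in $a[1]$. That center is then the nearest one for the whole core: it is within $4\sqrt2\sigma(a)$, and all others are at distance at least $6\sigma(a)$. Define
\[
\Lambda_\lambda(Z):=3\,\cost(P,Z)+\lambda(|Z|-|A_\lambda|).
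\]

\begin{lemma}\label{lem:charge}
(i) At most $2\cost(P,Z)/\lambda$ anchors are unserved.
(ii) The sum of $s(p)^z$ over the clients outside the cores of simple anchors is $O(\Lambda_\lambda(Z))$.
(iii) The set $\{\mu(a):a\in A_\lambda\}$ has cost $O(\Lambda_\lambda(Z))$.
\end{lemma}
\begin{proof}
The clients in an unserved anchor pay at least $\lambda/2$ together, which gives (i).

Write $\Lambda=\Lambda_\lambda(Z)$. Let $m_0$, $m_1$ and $m_2$ count the unserved, the simple and the remaining anchors. The moats are disjoint, so $|Z|\ge m_1+2m_2$. Therefore
\[
0\le m_2\le|Z|-|A_\lambda|+m_0\le(\Lambda-\cost(P,Z))/\lambda .
\]
Hence $\cost(P,Z)\le\Lambda$. Moreover, the number of centers that do not belong to a simple anchor is $|Z|-m_1=|Z|-|A_\lambda|+m_0+m_2\le2\Lambda/\lambda$.

Let $p$ be a client as in (ii), with nearest center $o$. The clients with $|po|\ge s(p)/8$ contribute at most $64\cost(P,Z)$. For the others, Lemma~\ref{lem:scale}(i) gives $s(p)\le\frac83s(o)$. Scales are powers of two, so $s(p)\le2s(o)$ and $|po|<s(o)/4$. If $o$ belonged to a simple anchor $a$, then $s(o)\le\sigma(a)$ and $p\in a[2]$, which we excluded. So $o$ is one of at most $2\Lambda/\lambda$ centers. By Lemma~\ref{lem:scale}(ii) each of them accounts for at most $144\lambda$. This proves (ii).

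For (iii), use (\ref{eq:mu}) in the cores of simple anchors. Any other client $p$ is within $O(s(p))$ of some $\mu(a)$ by Lemma~\ref{lem:anchor}(ii), so (ii) applies. \qed
\end{proof}

We can now choose $\lambda$. This is the only place where $k$ enters the construction. Assume $|P|>k$ and write $\Opt:=\Opt_k(P)$. Two clients must share a center, so $1/2\le\Opt\le2\Delta^4$.

\begin{lemma}\label{lem:lambda}
There are a power of two $\lambda\in[\Opt/(2k),\Opt]$ and a set $Z$ with
\[
|Z|\le k-\lfloor10\eps\,\Opt/\lambda\rfloor,\quad \cost(P,Z)\le(1+O(\eps))\Opt,\quad\Lambda_\lambda(Z)=O(\Opt).
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest power of two with $\lambda\le\Opt$ and $\lambda(k-|A_\lambda|)\le\Opt$. Every power of two up to $\Opt/k$ qualifies, so $\lambda\ge\Opt/(2k)$. By this choice the third claim follows from the first two.

Let $Z^*$ be an optimal set of $k$ centers and $j:=\lfloor10\eps\,\Opt/\lambda\rfloor$. If $j=0$, take $Z=Z^*$. Otherwise $2\lambda\le\Opt$, so by maximality $t:=k-|A_{2\lambda}|>\Opt/(2\lambda)\ge j$. Lemma~\ref{lem:charge}(iii), applied to $2\lambda$ and $Z^*$, gives a set $L$ of at most $k-t$ centers with cost $O(\Opt+\lambda t)=O(\lambda t)$.

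We now use a standard exchange (compare~\cite{cky}). For each center in $L$, mark its nearest center in $Z^*$. Choose $t$ unmarked centers and delete a random $j$-subset of them. A client $p$ loses its center with probability at most $j/t$, and it has a marked center within distance $2d(p,L)+d(p,Z^*)$. The expected increase in cost is thus $(j/t)\cdot O(\lambda t)=O(\eps)\Opt$. \qed
\end{proof}

\subsection{Tiles}

A \emph{shift} is a pair $(h,g)\in\{0,\dots,H-1\}\times\{0,\dots,G-1\}$. Given a shift, for each $\beta=2^{h+jH}$ with $j\in\mathbb Z$ let \emph{band $\beta$} consist of the powers of two in $[\beta,2^H\beta)$. The \emph{tiles} of band $\beta$ are the half-open squares of side $G2^H\beta$ in the grid that has $(g2^H\beta,g2^H\beta)$ as a vertex. Tiles of lower bands have side at most $G\beta$.

For a tile $X$ of band $\beta$, let $X^+$ be the union of $X$ and its eight neighbors. The \emph{fine cells} of $X$ are the cells of side $\eta\beta$ in $X^+$. For an anchor $a$, let $\tau(a)$ be the tile containing $a$ in the band of $\sigma(a)$. Every point $x\in\Reals^2$ is \emph{owned} by a tile $\tau(x)$, defined as follows.
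\begin{enumerate}
\item[(a)] If $x$ is in the core of an anchor $a$, then $\tau(x):=\tau(a)$.
\item[(b)] Otherwise let $a$ be the largest anchor of side at most $s(x)$ in $c(x)[33]$, with ties broken lexicographically. If $\sigma(a)$ and $s(x)$ are in the same band, then $\tau(x):=\tau(a)$.
\item[(c)] If they are not, then $\tau(x)$ is the tile containing $x$ in the band of $s(x)$.
\end{enumerate}
By Lemma~\ref{lem:anchor}, the band $\beta$ of $\tau(x)$ contains $s(x)$ or $s(x)/2$, so $\beta\le s(x)\le2^H\beta$. The tile $\tau(x)$ is within distance $O(s(x))$ of $x$, so $x\in\tau(x)^+$. A tile is \emph{active} if it owns a client.

A tile $X$ of band $\beta$ may rely on the centers of lower bands. Its \emph{free cells} are the heavy cells of side $\beta/2$ in $X^+$, and $E_X$ denotes their union. Its \emph{candidates} are the points $\mu(a)$ with $\tau(a)=X$ and the lower left corners of its fine cells. There are $O_\eps(1)$ candidates. For a set $F$ of candidates, define
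\[
\val_X(F):=\sum_c\min\Big\{\min_{y\in F}\cost(\Pt(c),y),\ \ w(c)\big(d(c,E_X)+11G\beta\big)^z\Big\},
\]
where $c$ ranges over the fine cells owned by $X$ with $w(c)>0$. Minima over, and distances to, the empty set are infinite. The next lemma shows that this is well defined.

\begin{lemma}\label{lem:local}
The points owned by $X$ form a union of fine cells. This union, the candidates and $\val_X$ can be computed in $\Ot(1)$ time from the summaries of the $O_\eps(1)$ cells in $X^+$ with side in $[\eta\beta,2^H\beta]$.
\end{lemma}
\begin{proof}
Rule (a) assigns to $X$ the cores of the anchors of band $\beta$ in $X$. Rules (b) and (c) assign $x$ to $X$ only if $s(x)$ is in band $\beta$. This condition, and then the value $s(x)$, can be read from the heavy cells with side in $[\beta/2,2^H\beta)$. By Lemma~\ref{lem:anchor}(iii), such an $x$ can only be in the core of an anchor of side at least $\beta/2$. Rule (b) needs only the anchors of band $\beta$.

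All these tests are constant on cells of side $\beta/2$. They involve cells with side in $[\beta/4,2^H\beta]$ within distance $O(2^H\beta)$ of $X$, and such cells lie in $X^+$. The remaining claims follow from the definitions. \qed
\end{proof}

A \emph{selection} consists of a set $F_X$ of candidates for each active tile $X$. Its \emph{size} is $\sum_X|F_X|$ and its \emph{value} is $\sum_X\val_X(F_X)$. We first show that, for every $\lambda$ and every shift, the value is an upper bound on the true cost.

\begin{lemma}\label{lem:sound}
If a selection has finite value $V$, then $\cost(P,\bigcup_XF_X)\le V$.
\end{lemma}
\begin{proof}
A free cell of a tile of band $\beta$ contains a client $q$. Then $s(q)\le\beta/2$, so $q$ is owned by a tile of a lower band.

We claim that a client owned by a tile $Y$ of side $\ell$ has a selected center within distance $10\ell$. If $F_Y\neq\emptyset$, any center of $F_Y$ will do, as $Y^+$ has diameter less than $5\ell$. Otherwise $Y$ has a free cell, because $V$ is finite. This cell contains a client owned by a tile of side at most $\ell/2$, and the claim follows by induction over the bands.

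Now consider the term of a fine cell $c$ in $\val_X(F_X)$. If it is attained by $y\in F_X$, assign $P\cap c$ to $y$. Otherwise take a client in the free cell nearest to $c$. By the claim it has a center within $10G\beta$. This center is within $d(c,E_X)+11G\beta$ of every point of $c$, and we assign $P\cap c$ to it. In both cases $P\cap c$ pays at most the term of $c$. \qed
\end{proof}

\subsection{A Near-Optimal Selection}

\begin{lemma}\label{lem:complete}
Let $|P|>k$ and let $\lambda$ be as in Lemma~\ref{lem:lambda}. For some shift there is a selection of size at most $k$ and value at most $(1+O(\eps))\Opt$.
\end{lemma}
\begin{proof}
Let $Z$ be the set from Lemma~\ref{lem:lambda}, so $\cost(P,Z)\le2\Opt$. A simple anchor is \emph{tight} if the clients in its core pay at most $\eps^2\lambda$ in $Z$. A client is \emph{ordinary} if it is not in the core of a tight anchor. At most $2\Opt/(\eps^2\lambda)$ simple anchors are not tight. Hence Lemmas~\ref{lem:anchor}(iii) and~\ref{lem:charge}(ii) give
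\begin{equation}\label{eq:ord}
\sum_{p\text{ ordinary}}s(p)^z=O(\Opt/\eps^2).
\end{equation}

None of this depends on the shift, which we now choose uniformly at random. Let $x$ be a point and $\beta$ the band of $s(x)$. We call $x$
\begin{itemize}
\item \emph{extreme} if $s(x)<\eps^{-11}\beta$ or $s(x)>\eps^32^H\beta$;
\item \emph{exposed} if it is within $\eps^{-3}s(x)$ of the boundary of a tile of band $\beta$;
\item \emph{safe} if it is neither.
\end{itemize}
The choice of $h$ makes $x$ extreme with probability $O(\log(1/\eps)/H)=O(\eps^{19})$. For fixed $h$, the choice of $g$ makes it exposed with probability $O(\eps^{-3}/G)=O(\eps^5)$. If $x$ is not extreme, then $G\beta\le\eta s(x)$.

\smallpara{The selection.}
For each $o\in Z$ we put one candidate $\hat o$ into $F_{\tau(o)}$. If $o$ is the center of a tight anchor $a$, then $\hat o:=\mu(a)$. Otherwise $\hat o$ is the lower left corner of the fine cell of $\tau(o)$ that contains $o$. We claim that
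\begin{equation}\label{eq:move}
|o\hat o|=O(s(o)),\qquad|o\hat o|\le O(\eps)|po|+O(\eta)s(p)\ \text{ for all ordinary }p.
\end{equation}
In the second case this follows from $|o\hat o|\le\sqrt2\eta s(o)$ and Lemma~\ref{lem:scale}(i). In the first case let $\sigma:=\sigma(a)=s(o)$. Sum $|o\hat o|^z\le2|qo|^z+2|q\hat o|^z$ over the at least $\lambda/(2\sigma^z)$ clients $q$ in $a$. By tightness and (\ref{eq:mu}) we get $|o\hat o|^z\le12\eps^2\sigma^z$, so $|o\hat o|\le12\eps\sigma$. An ordinary client $p$ lies outside $a[2]$, so $|po|\ge\sigma$. This proves (\ref{eq:move}).

Let $x_a$ be the lower left corner of an anchor $a$. Then $s(x_a)=\sigma(a)$ and $\tau(x_a)=\tau(a)$. We call $a$ \emph{abandoned} if it is unserved and, in addition, $x_a$ is not safe or $d(x_a,Z)>\sigma(a)/\eps$. For each abandoned anchor we add $\mu(a)$ to $F_{\tau(a)}$. The sets of inactive tiles are discarded at the end.

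\smallpara{The size.}
If $d(x_a,Z)>\sigma(a)/\eps$, then the clients in $a$ pay at least $\lambda/(4\eps)$. So there are at most $8\eps\Opt/\lambda$ such anchors. By Lemma~\ref{lem:charge}(i), the expected number of unserved anchors for which $x_a$ is not safe is $O(\eps^5)\Opt/\lambda$. With probability at least $3/4$ it is at most $2\eps\Opt/\lambda$. In that case we add at most $\lfloor10\eps\Opt/\lambda\rfloor$ centers, and the size is at most $k$.

\smallpara{Distances.}
For a point $x$ owned by a tile $X$ of band $\beta$, define
\[
\rho(x):=\min\{d(x,F_X),\ d(x,E_X)+11G\beta\}.
\]
This function is $1$-Lipschitz on the points owned by $X$. We claim that
\begin{equation}\label{eq:transfer}
\rho(x)\le|xo|+|o\hat o|+O(\eta)s(x)\quad\text{if $x$ is safe, $o\in Z$ and }|xo|\le\eps^{-2}s(x).
\end{equation}
Since $x$ is safe, $X=\tau(x)$ is the tile that contains $x$ in the band $\beta$ of $s(x)$. By Lemma~\ref{lem:scale}(i), $s(o)\le4\eps^{-2}s(x)<2^H\beta$, so the band of $\tau(o)$ is $\beta$ or lower.

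If it is $\beta$, then $\tau(o)=X$, because $\tau(o)$ is within $O(\eps^{-2})s(x)<\eps^{-3}s(x)$ of $x$. So $\hat o\in F_X$. If it is lower, then $s(o)\le\beta/2$, or $o$ is in the core of an anchor of side $\beta/2$. Either way, a heavy cell of side $\beta/2$ is within $O(\beta)$ of $o$. This cell lies in $X$ and is therefore free. So $\rho(x)\le|xo|+O(G\beta)\le|xo|+O(\eta)s(x)$. This proves (\ref{eq:transfer}).

Next, every anchor $a$ has $\rho(x_a)=O(\sigma(a)/\eps)$. This is clear if $a$ is abandoned. If $a[1]$ contains a center $o$, then $\tau(o)=\tau(a)$ and we use (\ref{eq:move}). In the remaining case $x_a$ is safe and $|x_ao|\le\sigma(a)/\eps$ for some $o\in Z$. Then $s(o)=O(\sigma(a)/\eps)$, and we use (\ref{eq:transfer}) and (\ref{eq:move}).

Now let $p$ be a client. If $\tau(p)$ is given by rule (a) or (b), then an anchor of the same tile, of side at most $s(p)$, is within $O(s(p))$ of $p$. So $\rho(p)=O(s(p)/\eps)$. Under rule (c), the anchor found in (b) has an ancestor of side $\beta/2$. That ancestor is a free cell within $O(s(p))$ of $p$, so $\rho(p)\le O(s(p))+11G\beta$. Altogether,
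\begin{equation}\label{eq:fallback}
\rho(p)=O(Gs(p)),\quad\text{and}\quad\rho(p)=O(s(p)/\eps)\ \text{ if $p$ is not extreme.}
\end{equation}

Finally, if $p$ is ordinary and safe, then
\begin{equation}\label{eq:safe}
\rho(p)\le(1+O(\eps))\,d(p,Z)+O(\eta)s(p).
\end{equation}
For $d(p,Z)\le\eps^{-2}s(p)$ this follows from (\ref{eq:transfer}) and (\ref{eq:move}). Otherwise (\ref{eq:fallback}) gives $\rho(p)\le d(p,Z)$.

\smallpara{The value.}
Let $a$ be tight. By (\ref{eq:mu}), the center $\mu(a)$ serves the fine cells in the core of $a$ at a total value of at most $(1+O(\eta))\cost(P\cap a[2],Z)$.

Every other fine cell $c$ in the sum for $X$ contains only ordinary clients. Use for all of them the option that attains $\rho$ at one point of $c$. The diameter of $c$ is at most $\sqrt2\eta s(p)$ for $p\in c$, so the term of $c$ is at most
\[
(1+\eta)\sum_{p\in P\cap c}\big(\rho(p)+3\eta s(p)\big)^z .
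\]
By (\ref{eq:safe}) and the inequality $2uv\le u^2+v^2$, a safe client contributes at most $(1+O(\eps))d(p,Z)^z+O(\eta)s(p)^z$. By (\ref{eq:ord}), the last terms add up to $O(\eps)\Opt$. By (\ref{eq:fallback}) and (\ref{eq:ord}), the expected contribution of the clients that are not safe is
\[
O\big(\eps^{5}\cdot\eps^{-2}+\eps^{19}\cdot G^2\big)\cdot O(\Opt/\eps^2)=O(\eps)\Opt .
\]
With probability at least $3/4$ their contribution is $O(\eps)\Opt$, and then the value is at most $(1+O(\eps))\Opt$. Hence some shift satisfies both the bound on the size and the bound on the value. \qed
\end{proof}

\section{Approximate Range-Clustering Queries in the Plane}\label{sec:ds}

We identify a query rectangle $[x_1,x_2]\times[y_1,y_2]$ with the tuple $Q=(x_1,x_2,y_1,y_2)$ in $\{0,\dots,\Delta-1\}^4$. We keep $S$ in a range tree over the dyadic intervals. It returns the sums of $1,x,y,x^2,y^2$ over the points in a rectangle, and supports updates, in $\Ot(1)$ worst-case time. By binary search it also returns the $i$-th point of a rectangle.

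\subsection{Summaries That Rarely Change}

Let $\delta$ be a sufficiently small constant multiple of $\eta$. For a set $T$ of grid points, define
\[
\Phi(T):=\min_{m\in\mathbb Z^2}\sum_{p\in T}\big(|p_x-m_x|^z+|p_y-m_y|^z\big).
\]
This is an integer of size $\Delta^{O(1)}$, and it is monotone in $T$. A minimizer $m$ satisfies $\cost(T,m)\le\Phi(T)$. Also $\Phi(T)\le4\cost(T,y)$ for all $y$, since rounding $y$ to the nearest integer point at most doubles each coordinate difference. If $T$ is the part of $S$ in a rectangle, we can compute $\Phi(T)$ and the lexicographically first minimizer in $\Ot(1)$ time, by binary search on each coordinate.

To \emph{compress} $T$, we round each coordinate of $p-m$ towards zero, keeping $\lceil\log_2(1/\delta)\rceil+1$ significant bits. This is a form of the exponential grid of Har-Peled and Mazumdar~\cite{hpm}. There are $\Ot(1)$ possible results and each has a rectangle as its preimage. So the resulting weighted set $\overline T$ can be computed in $\Ot(1)$ time.

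\begin{lemma}\label{lem:stable}
For all $y\in\Reals^2$ the following holds.
(i) $\cost(\overline T,y)=(1\pm O(\delta))\cost(T,y)$.
(ii) If $T\subseteq T'$, $|T'|\le(1+\delta)|T|$ and $\Phi(T')\le(1+\delta)\Phi(T)$, then $\cost(T',y)\le(1+O(\delta))\cost(T,y)$.
\end{lemma}
\begin{proof}
(i) Each $p$ moves by at most $\delta|pm|$. By Minkowski's inequality, $\cost(T,y)^{1/z}$ changes by at most $\delta\,\Phi(T)^{1/z}\le4\delta\,\cost(T,y)^{1/z}$.

(ii) Let $m$ be the minimizer for $T'$, and $D:=T'\setminus T$. Then $\cost(D,m)\le\Phi(T')-\Phi(T)\le4\delta\,\cost(T,y)$. Moreover,
\[
|T|\cdot|my|^z\le2\cost(T,m)+2\cost(T,y)=O(\cost(T,y)).
\]
Hence $\cost(D,y)\le2\cost(D,m)+2\delta|T|\cdot|my|^z=O(\delta)\cost(T,y)$. \qed
\end{proof}

Both vertical sides of $Q$ can cut the same cell, and we need to separate their effects. The \emph{type} of $Q$ is the rectangle $R=I\times J$, where $I$ and $J$ are the smallest half-open dyadic intervals of length at least $2$ that contain $[x_1,x_2]$ and $[y_1,y_2]$. The midlines of $R$ cut it into four quarters. In each quarter only the two sides at the corresponding corner of $Q$ matter. For example, the part of $S\cap Q$ in the upper right quarter $N$ is
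\[
\{p\in S\cap N: p_x\le x_2,\ p_y\le y_2\}.
\]
For fixed $R$, the union of these four parts defines a set $S_Q$ for every tuple $Q$, and $S_Q=S\cap Q$ when $Q$ has type $R$. A \emph{breakpoint} is a cut between two consecutive integers. A set of breakpoints, applied to all four coordinates, partitions the tuples into \emph{boxes}.

\begin{lemma}\label{lem:states}
Fix a type $R$ and a cell $c$. There are a set of $\Ot(1)$ breakpoints and, for each tuple $Q$, a summary $\Pt(c)$ of $S_Q\cap c$ with $\Ot(1)$ points, with the following properties.
\begin{enumerate}
\item[(i)] They depend on $S$ only through $S\cap R\cap c$, and each can be computed in $\Ot(1)$ time.
\item[(ii)] In each box, either all tuples have a corner in $c$, or none does. In the latter case $\Pt(c)$ is the same for all tuples in the box.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{class} of a set $T$ is the pair $(\lceil\log_{1+\delta}|T|\rceil,\lceil\log_{1+\delta}\Phi(T)\rceil)$, where $\log0=-\infty$. For a quarter $N$, consider the two inequalities that define its part of $S_Q$. Imposing just one of them on $S\cap N\cap c$, with a varying bound, gives a chain of nested sets. Along a chain the class changes $O(\delta^{-1}\log\Delta)$ times, and binary search finds the changes. The breakpoints are the changes along all eight chains, together with the cuts at the sides of $c$.

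Given $Q$ and $N$, let $T:=S_Q\cap N\cap c$. If the corner of $Q$ that belongs to $N$ lies in $c$, put $T':=T$. Otherwise one of the two inequalities holds on all of $c$ or fails on all of $c$. So $T$ is empty or is a member of one of the two chains. If it is empty, put $T':=\emptyset$. If not, let $T'$ be the largest member of that chain with the same class as $T$.

Let $\Pt(c)$ be the union of the four sets $\overline{T'}$, with all weights multiplied by a suitable fixed factor $1+O(\delta)$. By Lemma~\ref{lem:stable} this is a summary. Property (i) is clear. For (ii), the breakpoints determine the positions of the corners relative to $c$. If no corner is in $c$, they also determine the four sets $T'$. \qed
\end{proof}

From now on, the summaries for a query $Q$ are those that Lemma~\ref{lem:states} gives for the type of $Q$. In particular, two tiles that inspect the same cell see the same summary.

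\subsection{Collecting the Tiles}

A \emph{local rule} consists of $O(\log\Delta)$ square grids, with side lengths at least $\Delta^{-O(1)}$, and a procedure that gives each square $X$ of these grids a \emph{record}. The record is computed in $\Ot(1)$ time from the summaries of $O_\eps(1)$ prescribed cells whose union is $X^+$, the block of nine squares around $X$. A record may be \emph{void}, and it must be void if all these summaries are empty.

\begin{lemma}\label{lem:collect}
For any local rule we can maintain a family of binary tries of depth $O(\log\Delta)$, whose leaves hold squares with records, such that the following holds. Given $Q$, we can find in $\Ot(1)$ time $O(\log^4\Delta)$ tries and $O(\log\Delta)$ further squares that together contain each square with a non-void record for $Q$ exactly once, along with that record, and contain no other squares. Each trie node may hold data computed in $\Ot(1)$ time from its children. The storage is $\Ot(n)$ and an update takes $\Ot(1)$ worst-case time.
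\end{lemma}
\begin{proof}
We keep a trie for each pair $(R,B)$, where $R$ is a type and $B$ is a product of four dyadic intervals. The non-empty tries are stored in a balanced search tree. The key of a square is its grid and its position, which take $O(\log\Delta)$ bits.

Consider a type $R$ and a square $X$ with $S\cap R\cap X^+\ne\emptyset$. The breakpoints of all prescribed cells of $X$ together partition the tuples into $\Ot(1)$ boxes. We skip the boxes whose tuples have a corner in $X^+$. On each other box all summaries are constant by Lemma~\ref{lem:states}, so the record of $X$ is constant. If it is not void, we split the box into $O(\log^4\Delta)$ disjoint products $B$ of dyadic intervals. We store $X$ and this record in each trie $(R,B)$.

Given $Q$ of type $R$, we return the tries $(R,B)$ for the $O(\log^4\Delta)$ products $B$ that contain $Q$. A square with a non-void record appears in exactly one of them, unless $X^+$ contains a corner of $Q$, in which case it appears in none. Each grid has at most $36$ squares of the latter kind, and we compute their records directly.

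A point lies in $O(\log^2\Delta)$ types and in $O(\log\Delta)$ sets $X^+$. Each pair $(R,X)$ creates $\Ot(1)$ leaves, which gives the storage bound. By Lemma~\ref{lem:states}(i), inserting or deleting $p$ affects only the pairs with $p\in R\cap X^+$. We remove their leaves, create them anew, and recompute the nodes above them. \qed
\end{proof}

\subsection{$k$-Median and $k$-Means Queries}

It remains to distribute the $k$ centers over the tiles. We do this with the usual rounding for knapsack problems~\cite{ik}. Let $\gamma:=\eps/\log_2\Delta$. A \emph{table} is a set of entries $(\kappa,V)$, each standing for a choice of $\kappa$ candidates with value at most $V$. To \emph{trim} a table, we round each $V$ up to a power of $1+\gamma$ that is at least $\eps/\Delta^2$. We then delete the entries with $V>4\Delta^4$, and keep for each $V$ one entry with smallest $\kappa$. A trimmed table has $\Ot(1)$ entries. To \emph{merge} two tables, we form all sums of an entry from each, and trim. Every sum keeps pointers to its two summands.

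\smallpara{Data structure.}
We apply Lemma~\ref{lem:collect} once for each shift and each power of two $\lambda\in[1/(4\Delta^2),2\Delta^4]$. This range contains the value from Lemma~\ref{lem:lambda}. The grids are the tilings of the bands with $\beta\le2\lambda^{1/z}$ and $2^H\beta\ge(\lambda/(2\Delta^2))^{1/z}$. There are $O(\log\Delta)$ of them, and by (\ref{eq:range}) they include all active tiles.

An inactive tile has a void record. The record of an active tile $X$ is the trimmed table of the pairs $(|F|,\val_X(F))$ over all sets $F$ of candidates, where each entry stores its set $F$. By Lemma~\ref{lem:local} this is a local rule. A trie node holds the merge of the tables of its children, or a copy if it has only one child.

\smallpara{Query procedure.}
A query $(Q,k)$ is answered as follows.
\begin{enumerate}
\item If $|S\cap Q|\le k$, return $V=0$; every point is its own center.
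\item For each $\lambda$ and each shift, get the tries and the further tiles from Lemma~\ref{lem:collect}. Merge the tables of the roots and of these tiles along a balanced binary tree.
\item Among all entries with $\kappa\le k$ in the resulting tables, return one with smallest $V$.
\end{enumerate}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $z\in\{1,2\}$ and $\eps>0$, and let $S$ be a set of $n$ points in $\{0,\dots,\Delta-1\}^2$. There is a deterministic data structure that uses $\Ot(n)$ storage, handles insertions and deletions in $\Ot(1)$ worst-case time, and does the following. Given a rectangle $Q$ and any $k\ge1$, it returns in $\Ot(1)$ time a number $V$ and an implicit list $C$ of at most $k$ centers with
\[
\cost(S\cap Q,C)\le V\le(1+\eps)\,\Opt_k(S\cap Q).
\]
Until the next update, it can report in $\Ot(1)$ time the $i$-th center of $C$ for any $i$, and a center $\pi(p)\in C$ for any $p\in S\cap Q$, where $\sum_p|p\,\pi(p)|^z\le V$.
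\end{theorem}
\begin{proof}
The bounds on storage and time follow from Lemma~\ref{lem:collect}. Assume $|S\cap Q|>k$. The pointers from a final entry $(\kappa,V)$ lead to one set $F_X$ for each active tile. These sets form a selection of size $\kappa$ and value at most $V$. So $\cost(S\cap Q,C)\le V$ by Lemma~\ref{lem:sound}.

Conversely, take the $\lambda$, the shift and the selection from Lemma~\ref{lem:complete}. There are at most $\Delta^2$ active tiles, so raising their values to $\eps/\Delta^2$ adds at most $\eps\le2\eps\Opt$ in total. Apart from this, each level of merging loses a factor of at most $1+\gamma$ in value and never increases the number of centers. There are $O(\log\Delta)$ levels. The entries involved stay below $2\Opt\le4\Delta^4$, so they survive the cutoff. Hence the final table has an entry with $\kappa\le k$ and $V\le(1+O(\eps))\Opt$.

To find the $i$-th center, we follow the pointers and use the counts $\kappa$ to choose a summand at each step. To find $F_X$ for a given tile $X$, we look for $X$ among the further tiles and in each returned trie, and follow the pointers to that place. To find $\pi(p)$, we compute $s(p)$ and $\tau(p)$ from the summaries and apply the assignment in the proof of Lemma~\ref{lem:sound}. It descends through $O(\log\Delta)$ bands, and at each step needs one set $F_X$ and one client in a free cell. \qed
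\end{proof}

\subsection{$k$-Center Queries}

Lemma~\ref{lem:collect} also applies to a local version of the threshold algorithm of Hochbaum and Shmoys~\cite{hs}.

\begin{theorem}\label{thm:center}
Within the bounds of Theorem~\ref{thm:main} we can answer $k$-center queries in any fixed $L_p$-metric. The answer is an implicit list of at most $k$ centers and a radius $V\le(2+\eps)\Opt_k(S\cap Q)$, such that every point of $S\cap Q$ is within distance $V$ of its center.
\end{theorem}
\begin{proof}
Assume again that $|S\cap Q|>k$, so the optimal radius $\Opt$ is at least $1/2$. For each $r=(1+\eps)^i\in[1,8\Delta]$, let $\sigma$ be the largest power of two with $\sigma\le\eps r$, and let $K:=4/\eps$. Color the cells of side $\sigma$ by their indices modulo $K$. Midpoints of cells with equal colors are more than $r$ apart. Process the colors in a fixed order. Select the midpoint of a cell $c$ if $w(c)>0$ and no midpoint selected earlier is within distance $r$.

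This decision depends only on the cells within distance $K^2r$. So listing the selected midpoints in each cell of side $K^3\sigma>2K^2r$ is a local rule. We apply Lemma~\ref{lem:collect} and store counts in the trie nodes. A query finds the smallest $r$ for which at most $k$ midpoints are selected. Such an $r$ exists, since only one is selected when $r\ge4\Delta$.

Every point is within $V:=(1+\eps)r$ of a selected midpoint, which can be found locally. If $r=1$, then $r\le2\Opt$. Otherwise more than $k$ midpoints are selected for $r':=r/(1+\eps)$. Then $k+1$ points have pairwise distances above $(1-2\eps)r'$, so $(1-2\eps)r'\le2\Opt$. In both cases $V\le(2+O(\eps))\Opt$. \qed
\end{proof}

\section{Queries in $\Reals^3$ and Exact Queries}\label{sec:lower}

In the \emph{set-intersection problem} we store non-empty sets $A_1,\dots,A_m\subseteq\{1,\dots,U\}$. A query $(i,j)$ asks whether $A_i\cap A_j\ne\emptyset$. No structure with $(mU)^{1+o(1)}$ storage and $(mU)^{o(1)}$ query time is known for all $m$ and $U$, and the usual conjectures~\cite{pr,gklp} rule one out. The recent algorithms of Alman and Vassilevska Williams~\cite{avw} are far from these bounds.

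We give two reductions, both of which are unconditional. Each uses $O(mU)$ points with polynomially bounded integer coordinates, and one range query per intersection query. The first adapts a construction that is known from colored counting and closest-pair queries~\cite{krsv,crx}.

\begin{theorem}
For any constant $\alpha\ge1$, set intersection reduces to $\alpha$-approximating the optimal $k$-median, $k$-means or $k$-center cost in a query box in $\Reals^3$.
\end{theorem}
\begin{proof}
Let $W:=\lceil9\alpha m\rceil$. For each $i$ and each $u\in A_i$, create the points $(-i,i-m-1,uW)$ and $(i,m+1-i,uW)$. The box $[-i,j]\times[i-m-1,m+1-j]\times\Reals$ contains exactly the first points of $A_i$ and the second points of $A_j$. Take $k:=|A_i|+|A_j|-1$. If the sets intersect, two of these points are within distance $4m$, and the optimal cost is at most $(4m)^z$. Otherwise all distances are at least $W$, and the cost is at least $(W/2)^z>\alpha(4m)^z$. For $k$-center, read $z=1$. \qed
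\end{proof}

The second reduction uses the cyclic arrangement of four squares that is familiar from the single-shot $4$-center problem~\cite{sw}.

\begin{theorem}
Set intersection reduces to exact rectilinear $4$-center queries in the plane.
\end{theorem}
\begin{proof}
Let $M:=2U$ and $W:=100mM$, and let $e$ range over the integers in $[-mM,mM]$. The set $S$ consists of the following points.
\begin{itemize}
\item The \emph{pins} $W(-14,12)$, $W(14,-12)$, $W(-10,-24)$ and $W(14,0)$.
\item The \emph{top points} $W(15,25)+(e,e)$ and the \emph{bottom points} $W(5,-25)+(e,-e)$.
\item The \emph{NW points} $W(-5,13)+(e,e)$. Their reflections in the origin are the \emph{SE points}.
\item For each index $i$, the \emph{SW points} $W(-15,-7)-(iM,iM)+(p,q)$. Here $(p,q)$ ranges over the pairs $(v,-2-v)$ with $0\le v\le U$, and the pairs $(u-1,-2-u)$ with $u\in\{1,\dots,U\}\setminus A_i$. Their reflections in the origin are the \emph{NE points}.
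\end{itemize}
Given $(i,j)$, let $D:=(j-i)M/2$, $\ell:=20W+(i+j)M/2$ and
\[
Q:=[-15W-iM,\ 15W+jM]\times[-25W-D-1,\ 25W+jM-U].
\]
This rectangle contains the SW points of index at most $i$ and the NE points of index at most $j$. It contains the top points with $e\le jM-U$, the bottom points with $e\le D+1$, and all pins, NW points and SE points. We show that four squares of side $\ell$ can cover $S\cap Q$ if and only if $A_i\cap A_j\neq\emptyset$.

Suppose they can. We may assume that they have integer corners. Two points cannot share a square if their leading terms are at $L_\infty$-distance $24W$ or more. So the first three pins and the top points lie in four different squares, which we call $L$, $R$, $B$ and $T$, in this order. For the same reason the fourth pin lies in $R$, and then the bottom points lie in $B$. Likewise the SW, NW, NE and SE points lie in $L\cup B$, $L\cup T$, $T\cup R$ and $R\cup B$, respectively. Define integers $a,b,a',b'$ by the following ranges:
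\[
\begin{array}{ll}
y\text{-range of }L:\ &[-7W-iM+a,\ 13W+D+a],\\
x\text{-range of }B:&[-15W-iM+b,\ 5W+D+b],\\
y\text{-range of }R:&[-13W+D-a',\ 7W+jM-a'],\\
x\text{-range of }T:&[-5W+D-b',\ 15W+jM-b'].
\end{array}
\]
The covering implies three conditions.
\begin{enumerate}
\item[(1)] By the bottom and top points, $b\ge1$ and $b'\le U$.
\item[(2)] By the NW and SE points, each integer $v\in[-U-1,0]$ satisfies ($v\le a$ or $v\ge-b'$) and ($v\le a'$ or $v\ge-b$).
\item[(3)] Each pair $(p,q)$ of index $i$ has $p\ge b$ or $q\ge a$. Each pair of index $j$ has $p\ge b'$ or $q\ge a'$.
\end{enumerate}

Taking $v=-U-1$ in (2) gives $a\ge-U-1$. If $a+b\ge0$, then the interval $[-1-a,b-1]$ contains an integer $v\in[0,U]$, and $(v,-2-v)$ violates (3). So $a+b\le-1$, and hence $b\le U$ and $a\le-2$. Taking $v=a+1$ and $v=-b-1$ in (2) now gives $b'\ge-1-a\ge1$ and $a'\ge-1-b\ge-U-1$. The same argument as before shows $a'+b'\le-1$. These inequalities force $b'=b$ and $a'=a=-1-b$. By (3), the pair $(b-1,-2-b)$ is absent for both indices. So $b\in A_i\cap A_j$.

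Conversely, let $u\in A_i\cap A_j$, and put $b=b'=u$ and $a=a'=-1-u$. Place the left side of $L$ at $-16W$, the right side of $R$ at $16W$, the bottom side of $B$ at $-26W$ and the top side of $T$ at $26W$. Then (1) and (3) hold, and (2) holds for all integers $v$. The SW points of index less than $i$ lie in $B$, and the NE points of index less than $j$ lie in $T$, because $M\ge u$. All other inequalities needed for the covering hold with slack at least $W/2$. \qed
\end{proof}

\section{Discussion}

We showed that approximate $k$-median, $k$-means and $k$-center queries in the plane can be answered in polylogarithmic time for every $k$, with near-linear storage and under updates. Assuming that set intersection is hard, this does not extend to $\Reals^3$. Under the same assumption, exact rectilinear $k$-center queries with such bounds stop at $k=3$, the largest case solved in~\cite{abbmm}.

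Several questions remain.
\begin{itemize}
\item Can $\log\Delta$ be replaced by $\log n$ for points with real coordinates?
\item We solve the tiles by exhaustive search and made no attempt to optimize the logarithmic factors. Can the dependence on $1/\eps$ be made singly exponential, with a small power of $\log\Delta$?
\item Our reduction in $\Reals^3$ relies on the exact number of centers. Is polylogarithmic query time possible in every fixed dimension with $(1+\eps)k$ centers?
\item Does Theorem~\ref{thm:main} extend to capacitated clustering?
\end{itemize}

\end{document}
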